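\documentclass[11pt]{amsart}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Many triangles with few edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirsch and Radcliffe showed that, for $r\le 8$, a graph with $m$ edges and maximum degree at most $r$ has no more triangles than $aK_{r+1}\cup\cC(b)$. Here $a$ and $b$ are the quotient and remainder of $m$ on division by $\binom{r+1}2$, and $\cC(b)$ is the colex graph with $b$ edges. Chakraborti and Chen extended this to all $r$ and to cliques of every size $t\ge3$.

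We give a short, self-contained proof that covers all $r$ and $t$ at once. It is a single induction, in which we delete either a closed neighborhood or a minimal vertex set $S$ that meets fewer than $\binom{|S|}2$ edges.
\end{abstract}

\maketitle

\section{Introduction}

How many cliques can be built from a limited supply of edges or vertices? Write $k_t(G)$ for the number of $t$-cliques in a graph $G$. When only the edges are limited, the Kruskal--Katona theorem gives the answer in terms of the \emph{colex graph} $\cC(m)$. If $m=\binom c2+d$ with $0\le d<c$, this graph is obtained from $K_c$ by joining a new vertex to $d$ of its vertices. (No vertex is added if $d=0$.)

\begin{thm}[Kruskal \cite{Kruskal}, Katona \cite{Katona}]\label{thm:KK}
For $t\ge3$, every graph $G$ with $m$ edges satisfies $k_t(G)\le k_t(\cC(m))$.
\end{thm}

When the vertices and the degrees are limited, disjoint cliques are best. Gan, Loh, and Sudakov conjectured this and reduced it to the case of triangles, which Chase settled. Chao and Dong \cite{CD} later adapted Chase's argument to treat every $t$ directly.

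\begin{thm}[Chase \cite{Chase}; Gan, Loh, and Sudakov \cite{GLS}]\label{thm:GLS}
Let $t\ge 3$ and $0\le b\le r$. Every graph $G$ with $a(r+1)+b$ vertices and $\Delta(G)\le r$ satisfies $k_t(G)\le k_t(aK_{r+1}\cup K_b)$.
\end{thm}

\subsection{The edge version of Theorem~\ref{thm:GLS}}

Kirsch and Radcliffe \cite{KR} conjectured that when the edges and the degrees are limited, the maximum is attained by disjoint copies of $K_{r+1}$ together with one colex graph. Their main theorem is the case $t=3$, $r\le8$. They proved it by excluding a list of local configurations and then optimizing over degree multisets.

Chakraborti and Chen \cite{CC} proved the whole conjecture and determined the extremal graphs. Their argument for triangles \cite[Sections 2 and 3]{CC} is the simplest earlier proof that we know. It takes Theorems~\ref{thm:KK} and~\ref{thm:GLS} as inputs, and shows that a minimum counterexample is connected, has many vertices, has no small edge cut, and has many induced paths on three vertices. An optimization over degree sequences and a closing estimate then give a contradiction. Larger cliques take a further series of lemmas.

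\subsection{Results and Notation}

We give a new proof of the following statement, which contains the theorem of Kirsch and Radcliffe. Restricting to $t=3$ or to $r\le8$ would not shorten the argument.

\begin{main}
Let $t\ge3$ and $r\ge1$, and let $m=a\binom{r+1}2+b$ with $0\le b<\binom{r+1}2$. Every graph $G$ with $m$ edges and $\Delta(G)\le r$ satisfies
\[
k_t(G)\le k_t(aK_{r+1}\cup\cC(b)).
\]
\end{main}

The idea is as follows. Chase's method finds a closed neighborhood, of size $s$ say, whose deletion destroys at most $\binom st$ cliques. This is exactly what an induction needs here too, provided that at least $\binom s2$ edges disappear as well. Our contribution is Lemma~\ref{lem:sparse}, which shows that if fewer edges disappear, then we can delete a suitable subset instead. No structural study of a counterexample is needed, and no estimate involving the degree sequence of $G$. We do not assume Theorem~\ref{thm:KK} or Theorem~\ref{thm:GLS}.

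Graphs are finite and simple, $\cup$ between graphs denotes disjoint union, and $N[v]$ consists of $v$ and its neighbors. Fix $t\ge3$ and $r\ge1$, put $M=\binom{r+1}2$, and let $g(m)$ be the right-hand side in the Main Theorem. As in \cite{KR}, we write $[c,d]=\binom c2+d$. Then $g(m+M)=g(m)+g(M)$, and
\begin{equation}\label{eq:g}
g([c,d])=\binom ct+\binom d{t-1}\qquad\text{for }0\le d\le c\le r.
\end{equation}
The case $d=c$ follows from $[c,c]=\binom{c+1}2$ and Pascal's identity. For $S\subseteq V(G)$, let $\eps(S)$ and $\kappa(S)$ be the numbers of edges and of $t$-cliques of $G$ that \emph{meet} $S$, that is, have at least one vertex in $S$.

Section~\ref{sec:colex} shows that $g$ is superadditive. Sections~\ref{sec:nbhd} and~\ref{sec:sparse} supply the two kinds of set that we delete, and Section~\ref{sec:main} carries out the induction.

\section{Merging Colex Graphs}\label{sec:colex}

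The first lemma is essentially \cite[Lemma 11]{KR}, and both of the moves below appear in the proof given there. Choosing different ranges for the two remainders makes the other cases of that proof unnecessary.

\begin{lemma}\label{lem:super}
For all integers $x,y\ge0$ we have $g(x)+g(y)\le g(x+y)$. In particular, $g$ is nondecreasing.
\end{lemma}

\begin{proof}
Since $g(m+M)=g(m)+g(M)$, we may assume that $y\le x\le M$, and there is equality if $y=0$ or $x=M$. Otherwise write $x=[c,d]$ with $0\le d<c\le r$, and $y=[c',d']$ with $1\le d'\le c'$. As $y\le x$, we have $c'\le c$.

If $d'>d$, exchange $d$ and $d'$. By \eqref{eq:g}, this leaves $g(x)+g(y)$ unchanged. If $d'\le d$, replace $d,d'$ by $d+1,d'-1$. This adds $\binom d{t-2}-\binom{d'-1}{t-2}\ge0$ to $g(x)+g(y)$. Either move preserves $x+y$ and increases $x$, keeping it at most $M$. Repeat until $y=0$ or $x=M$.
\end{proof}

\section{Closed Neighborhoods}\label{sec:nbhd}

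The next lemma is due to Chase for $t=3$ and to Chao and Dong in general. For completeness we include the double count of Chao and Dong.

\begin{lemma}[Chase \cite{Chase}; Chao and Dong \cite{CD}]\label{lem:nbhd}
Every graph with at least one vertex has a vertex $v$ with $\kappa(N[v])\le\binom{\deg(v)+1}t$.
\end{lemma}

\begin{proof}
The sum $\sum_v\kappa(N[v])$ counts the pairs $(v,K)$ in which $K$ is a $t$-clique meeting $N[v]$. At most $\sum_v\binom{\deg(v)}{t-1}$ pairs have $v\in K$. By Pascal's identity and averaging, it is enough to show that at most $\sum_v\binom{\deg(v)}t$ pairs have $v\notin K$.

Each such pair gives a $(t+1)$-set $W=K\cup\{v\}$. Call a vertex of $W$ an \emph{apex} if it is adjacent to the other $t$. The total number of apexes of all $(t+1)$-sets is $\sum_v\binom{\deg(v)}t$, so we need only check that each $W$ has at least as many apexes as pairs. If $W$ comes from just one pair $(v,K)$, then a neighbor of $v$ in $K$ is an apex. If it comes from more than one, then it contains two $t$-cliques, so it induces $K_{t+1}$ or $K_{t+1}$ minus an edge. The former has $t+1$ pairs and $t+1$ apexes. The latter has $2$ pairs and $t-1\ge2$ apexes.
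\end{proof}

\section{Sparse Sets}\label{sec:sparse}

\begin{definition}
A set $S\subseteq V(G)$ is \emph{sparse} if $\eps(S)<\binom{|S|}2$. It is \emph{minimal sparse} if, in addition, none of its proper subsets is sparse.
\end{definition}

A sparse set has at least two vertices. We show that a minimal sparse set obeys the Kruskal--Katona bound, even though the cliques meeting it may use edges that do not meet it. Deleting vertices of least degree is a standard way to prove Theorem~\ref{thm:KK} (see \cite{MT} for triangles), and the partial sums below resemble Landau's conditions on tournament scores \cite{Landau}.

Recall Karamata's inequality \cite{Karamata}. Let $x_0\le\dots\le x_c$ and $y_0\le\dots\le y_c$ be nonnegative integers, with partial sums $X_j=x_0+\dots+x_j$ and $Y_j=y_0+\dots+y_j$. If $X_j\ge Y_j$ for all $j$ and $X_c=Y_c$, then $\sum\varphi(x_j)\le\sum\varphi(y_j)$ for every convex function $\varphi$ on the nonnegative integers. (To see this, add the inequalities $\varphi(y_j)-\varphi(x_j)\ge(\varphi(x_j+1)-\varphi(x_j))(y_j-x_j)$ and sum by parts.)

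\begin{lemma}\label{lem:sparse}
If $S$ is a minimal sparse set of size $c+1$, then $\eps(S)=[c,d]$ for some $0\le d<c$, and
\[
\kappa(S)\le\binom ct+\binom d{t-1}.
\]
\end{lemma}

\begin{proof}
The $c$-subsets of $S$ are not sparse, so $\binom c2\le\eps(S)<\binom{c+1}2$. This is the first assertion.

Delete the vertices of $S$ from $G$ one at a time. At each step choose a remaining vertex of $S$ whose degree in the current graph is least, and call that degree its \emph{score}. A deletion lowers each degree by at most one, so
\begin{equation}\label{eq:drop}
\text{from one step to the next, the score falls by at most one.}
\end{equation}
Sort the scores as $x_0\le\dots\le x_c$. Deleting a vertex of score $x$ destroys $x$ edges and at most $\binom x{t-1}$ cliques of size $t$. Hence $\sum x_j=[c,d]$ and $\kappa(S)\le\sum\binom{x_j}{t-1}$.

Now sort the list $0,1,\dots,c-1,d$ as $y_0\le\dots\le y_c$. Then $j-1\le y_j\le j$ for all $j$, and
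\[
\sum y_j=[c,d],\qquad \sum\binom{y_j}{t-1}=\binom ct+\binom d{t-1}.
\]
By Karamata's inequality, it remains to prove that $X_j\ge Y_j$ for all $j$.

Suppose not. The first index $j$ with $X_j<Y_j$ has $x_j<y_j\le j$. So we may take the \emph{last} index $j$ for which both $X_j<Y_j$ and $x_j<j$. We have $j<c$, since $X_c=Y_c$. If $x_{j+1}\le j$, then $x_{j+1}\le y_{j+1}$, and $j+1$ has both properties too. Therefore
\[
x_j<j<x_{j+1}.
\]
Thus no score equals $j$, and by \eqref{eq:drop} a score above $j$ is never followed by one below $j$. So $x_0,\dots,x_j$ are the scores of the first $j+1$ vertices deleted. These vertices meet exactly $X_j<Y_j\le\binom{j+1}2$ edges of $G$. They form a sparse proper subset of $S$, a contradiction.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We restate the theorem in terms of $g$.

\begin{main}
Every graph $G$ with $m$ edges and $\Delta(G)\le r$ satisfies $k_t(G)\le g(m)$.
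\end{main}

\begin{proof}
We use induction on the number of vertices, the graph with no vertices being trivial. It suffices to find a nonempty set $S$ with $\kappa(S)\le g(\eps(S))$, for then induction and Lemma~\ref{lem:super} give
\begin{equation}\label{eq:chain}
k_t(G)=k_t(G-S)+\kappa(S)\le g(m-\eps(S))+g(\eps(S))\le g(m).
\end{equation}
Take $v$ from Lemma~\ref{lem:nbhd}, and let $s=|N[v]|\le r+1$. If $N[v]$ is not sparse, then $S=N[v]$ will do, because
\[
\kappa(S)\le\binom st=g\left(\binom s2\right)\le g(\eps(S)).
\]
If $N[v]$ is sparse, let $S$ be a minimal sparse subset of it. Then $|S|\le r+1$, so $\kappa(S)\le g(\eps(S))$ by Lemma~\ref{lem:sparse} and \eqref{eq:g}.
\end{proof}

Taking $t=3$ and $r\le8$ gives the theorem of \cite{KR}. As a supplement, following equality through the proof recovers the graphs with the most triangles, first determined in \cite{CC}. For this alone we quote the equality case of Theorem~\ref{thm:KK} for triangles \cite[Theorem 2.7]{MT}: if $0\le d<c$, and $L$ has $[c,d]$ edges, $\binom c3+\binom d2$ triangles, and no isolated vertices, then either $L=\cC([c,d])$, or $d=1$ and $L=K_c\cup K_2$.

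\begin{cor}
Let $t=3$, and write $b=[c,d]$ with $0\le d<c$. If $G$ attains equality in the Main Theorem and has no isolated vertices, then either $G=aK_{r+1}\cup\cC(b)$, or $d=1$ and $G=aK_{r+1}\cup K_c\cup K_2$.
\end{cor}

\begin{proof}
First, Lemma~\ref{lem:super} is strict when $x,y<M\le x+y$. Indeed, the move that takes $x$ to $M=[r,r]$ cannot be an exchange, since that would require $y=M$. So it gains $d-(d'-1)>0$, in the notation of that proof.

A copy of $K_{r+1}$ is a component, and deleting it preserves equality. By the quoted result, it is therefore enough to show that a graph $G$ attaining equality with $m\ge M$ contains $K_{r+1}$. Take a counterexample with the fewest vertices, isolated vertices now being allowed.

If every component is complete, let $S$ be the vertex set of one of them. Otherwise some vertex has two nonadjacent neighbors. The bound on pairs with $v\in K$ in Lemma~\ref{lem:nbhd} is then strict, so some $v$ satisfies that lemma strictly. Its closed neighborhood is sparse, or else \eqref{eq:chain} would be strict, and we let $S$ be a minimal sparse subset of it. In both cases $\eps(S)<M$, and \eqref{eq:chain} holds with equality throughout. Thus $G-S$ attains equality, and by the first paragraph it has at least $M$ edges. It is a smaller counterexample.
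\end{proof}

\section{Open Problems}

Lemma~\ref{lem:sparse} compares the $t$-cliques meeting a set with the edges meeting it. We do not know whether there is a similar comparison with the $u$-cliques meeting it, for $3\le u<t$. Such a lemma would bear on maximizing $k_t(G)$ when $k_u(G)$ and the maximum degree are prescribed. The obstacle is \eqref{eq:drop}: one deletion can destroy many $u$-cliques through another vertex.

\end{document}
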